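\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Ric}{\operatorname{Ric}}
\def\bfa{{\bf a}}
\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\calx{{\mathcal X}}
\def\gg{{\mathfrak g}}
\def\Se{Sasakian-Einstein }
\def\Ke{K\"ahler-Einstein }

\begin{document}

\title[Einstein metrics on rational homology spheres]{A short construction of Einstein metrics on rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this note we give a short proof of the theorem of Boyer and Galicki \cite{BG06} that, in each odd dimension at least $5$, infinitely many simply connected rational homology spheres carry continuous families of \Se metrics. We use the same manifolds as they do, namely links of Brieskorn-Pham singularities.

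The original proof takes its metrics from a criterion of Boyer, Galicki and Koll\'ar \cite[Theorem 34]{BGK05}. That criterion rests on Tian's $\alpha$-invariant theorem \cite{Ti87}, the approximation theorem of Demailly and Koll\'ar \cite{DK01}, multiplicity bounds on weighted hypersurfaces, and inversion of adjunction. The parameters are then counted by further results of \cite{BGK05}, for which 3-Sasakian structures have to be excluded. Stronger existence theorems have been found since. Ghigi and Koll\'ar \cite{GK07} treat pairwise coprime exponents by comparing energy functionals along Galois covers. Liu, Sano and Tasin \cite{LST22} obtain the sharp range of exponents from the Yau-Tian-Donaldson correspondence, equivariant K-stability, and Fujita's theorem on hyperplane arrangements. One can also approach these links through \Ke metrics with cone angles along an anticanonical divisor \cite{Be13,LS14}.

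Of all this machinery we keep only Tian's theorem. We check its hypothesis just for the unperturbed Brieskorn-Pham polynomial. There it becomes an integral estimate on ordinary projective space, which follows from the inequalities of Jensen and H\"older. The families come from the implicit function theorem. One count of monomials shows both that the linearized equation is invertible and that the parameters are effective.

We say that a family of metrics $g_t$ has $N$ {\it effective parameters} if $t$ runs over a ball in $\bbr^N$, the map $t\mapsto g_t$ is continuous in the $C^\infty$ topology, and each isometry class occurs for only finitely many $t$. The two theorems of \cite{BG06} are contained in the following two statements.

\begin{thm}\label{thm1}
For each $m\geq 3$ there are infinitely many simply connected rational homology $(2m-1)$-spheres, no two homotopy equivalent, each carrying a family of \Se metrics with
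$$2\Bigl(\binom{2m-1}{m}-m^2\Bigr)$$
effective real parameters. This number is positive and grows exponentially with $m$.
\end{thm}

In dimension $5$ one can prescribe the order of the torsion.

\begin{thm}\label{thm2}
Let $k>2$ be an integer not divisible by $6$. There is a simply connected rational homology $5$-sphere $M^5_k$ with $w_2(M^5_k)=0$ and $|H_2(M^5_k,\bbz)|=k^2$ which carries a family of \Se metrics with two effective real parameters.
\end{thm}

The simply connected \Se rational homology $5$-spheres have by now been classified \cite{Ko05,BN10,PW21}, and other examples in higher dimensions appear in \cite{CL26}. Our aim is only a simpler proof, and the individual tools are known. The passage to a hyperplane arrangement is used in \cite{GK07,LST22}, and for pairwise coprime exponents the inequality (\ref{range}) below is that of \cite{BGK05}. H\"older's inequality is a familiar way to handle singular volume forms in the theory of cone angles. The deformation argument is of the standard kind found in \cite{LeS94,vC12}. It produces metrics only for small perturbations of the polynomial, which is all that the two theorems need.

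\section{Branched Covers}

Fix $m\geq 3$ and a vector $\bfa=(a_0,\dots,a_m)$ of integers $a_i\geq 2$. Put
$$F_0=z_0^{a_0}+\cdots+z_m^{a_m},\qquad L=L(\bfa)=\{F_0=0\}\cap S^{2m+1}.$$
The link $L$ is a closed $(2m-1)$-manifold. Its normal bundle in the sphere is trivial, so $w_2(L)=0$. We recall three classical facts \cite[Theorem 5.2, \S 8, Theorem 9.1]{Mi68}. First, $L$ is $(m-2)$-connected, and hence simply connected. Second, the monodromy $h$ of the Milnor fibre $\Sigma$ fits into an exact sequence
$$0\to H_m(L,\bbz)\to H_m(\Sigma,\bbz)\xrightarrow{\ 1-h\ }H_m(\Sigma,\bbz)\to H_{m-1}(L,\bbz)\to 0,$$
with $H_m(\Sigma,\bbz)$ free. Third, the eigenvalues of $h$, with multiplicity, are the products $\zeta_0\cdots\zeta_m$ where $\zeta_i^{a_i}=1$ and $\zeta_i\neq 1$.

We view $L$ as an $a_0$-fold cyclic branched cover of $S^{2m-1}$. The case of \cite[Theorem 7.1]{BGN03} that we need has a direct proof.

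\begin{prop}\label{homology}
Suppose that $a_0=k$ is prime to $a_1,\dots,a_m$. Let $b$ be the number of tuples $(\zeta_1,\dots,\zeta_m)$ with $\zeta_i^{a_i}=1$, $\zeta_i\neq1$ and $\zeta_1\cdots\zeta_m=1$. Then $L$ is a rational homology sphere and $|H_{m-1}(L,\bbz)|=k^b$.
\end{prop}

\begin{proof}
Fix nontrivial roots $\zeta_1,\dots,\zeta_m$, with product $\lambda$. Then $\prod_{\zeta_0}(1-\zeta_0\lambda)$ equals $k$ if $\lambda=1$, and $(1-\lambda^k)/(1-\lambda)$ otherwise. Taking $k$-th powers permutes the tuples with $\lambda\neq1$, so the factors of the second kind multiply to $1$. Hence $\det(1-h)=k^b$, and the exact sequence gives the result.
\end{proof}

\section{\Ke orbifolds and \Se links}

Set
$$d=\lcm(a_0,\dots,a_m),\qquad w_i=\frac d{a_i},\qquad \delta=\sum_{i=0}^m\frac1{a_i}-1,\qquad n=m-1.$$
We give $z_i$ degree $w_i$ and let $\bbc^*$ act with these weights. We write $E=\sum w_iz_i\partial/\partial z_i$ and $dd^c=\sqrt{-1}\,\partial\bar\partial$. In this section and the next we assume that
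\begin{equation}\label{range}
0<\delta<\frac m{m-1}\min_i\frac1{a_i}.
\end{equation}

Let $F$ be a polynomial of degree $d$ with an isolated singularity, and put $Y=\{F=0\}\setminus\{0\}$. The equation $dF\wedge\Omega=dz_0\wedge\dots\wedge dz_m$ defines a nowhere vanishing holomorphic $m$-form $\Omega$ on $Y$, of degree $\sum w_i-d=d\delta$. Let $|\Omega|^2$ be the associated volume form. By an {\it Einstein potential} we mean a smooth, positive, strictly plurisubharmonic function $u$ on $Y$ such that
\begin{equation}\label{potential}
u(\lambda\cdot z)=|\lambda|^{2d\delta/m}u(z)\quad(\lambda\in\bbc^*),\qquad (dd^cu)^m={\rm const}\cdot|\Omega|^2 .
\end{equation}
This is the usual cone description of \Se metrics \cite{BG08,Sp11}. By the first condition, $\frac12dd^cu$ is the K\"ahler form of a cone metric $dr^2+r^2g$ with $r^2=u$. By the second, this metric is Ricci-flat. Thus $g$ is a \Se metric on $\{u=1\}$, which we identify with the link along the $\bbr^+$-orbits. If $\xi=Jr\partial_r$ is the Reeb field and $\eta=g(\xi,\cdot)$, the K\"ahler form is $\frac12d(r^2\eta)$, and
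$$Z:=\tfrac12(r\partial_r-\sqrt{-1}\,\xi)=\frac m{d\delta}E$$
satisfies $\nabla Z={\rm id}$ on $T^{1,0}Y$.

The one existence theorem that we quote is Tian's \cite{Ti87}. For orbifolds see \cite[\S 6]{DK01}, and for isotropy in codimension one see \cite[\S 4]{BGK05}.

\begin{thm}[Tian]\label{tian}
Let $\calx$ be a compact complex orbifold of dimension $n$, with an orbifold K\"ahler form $\omega_0\in 2\pi c_1^{orb}(\calx)$. Suppose that for some $\gamma>\frac n{n+1}$ the integrals
$$\int_\calx e^{-\gamma(\phi-\max\phi)}\omega_0^n$$
are bounded as $\phi$ runs over the smooth functions on $\calx$ with $\omega_0+dd^c\phi>0$. Then one of the forms $\omega=\omega_0+dd^c\phi>0$ satisfies $\Ric(\omega)=\omega$.
\end{thm}

Let $\sigma=dd^c\log|x|^2$ be the Fubini-Study form on $\bbp^n$, and let $dV$ be its volume form, normalized to have mass one. The following estimate is classical, and so is the method of slicing by lines (cf.\ \cite[\S 4.4]{Ho90}).

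\begin{lem}\label{jensen}
Let $\varphi$ be a continuous function on $\bbp^n$ with $\sigma+dd^c\varphi\geq0$ and $\max\varphi=0$. Then $\int e^{-s\varphi}dV\leq n/(1-s)$ for $0<s<1$.
\end{lem}

\begin{proof}
Let $\varphi(p)=0$, and put $\rho(x,y)=1-|\langle x,y\rangle|^2/(|x|^2|y|^2)\in[0,1]$. For fixed $y$, the function $\rho(\cdot,y)$ pushes $dV$ forward to $n\rho^{n-1}d\rho$.

If $n=1$, then $\tau=(\sigma+dd^c\varphi)/2\pi$ is a probability measure, and Green's formula reads $\varphi(x)=c+\int\log\rho(x,y)\,d\tau(y)$. Taking $x=p$ shows that $c\geq0$. By Jensen's inequality $e^{-s\varphi(x)}\leq\int\rho(x,y)^{-s}d\tau(y)$. Integrating in $x$ gives the bound $\int_0^1\rho^{-s}d\rho=1/(1-s)$.

In general, polar coordinates at $p$ give $dV=n\rho(x,p)^{n-1}dV_\ell\,d\ell\leq n\,dV_\ell\,d\ell$. Here $d\ell$ is the invariant probability measure on the set of lines $\ell$ through $p$, and $dV_\ell$ is the normalized area of $\ell$. Now apply the case $n=1$ on each line.
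\end{proof}

\begin{prop}\label{exist}
The cone $Y_0=\{F_0=0\}\setminus\{0\}$ has an Einstein potential.
\end{prop}

\begin{proof}
The substitution $x_i=z_i^{a_i}$ maps $Y_0$ to the hyperplane $H=\{\sum x_i=0\}\subset\bbc^{m+1}$. The $m+1$ hyperplanes $D_i=\{x_i=0\}$ of $\bbp(H)=\bbp^n$ are in general position. Let $\calx$ be the orbifold $\bbp(H)$ with ramification index $a_i$ along $D_i$. At each point at least two of the $x_i$ are nonzero. If these are $x_0$ and $x_1$, then $y_i=(x_i/x_0)^{1/a_i}$, $2\leq i\leq m$, are orbifold coordinates there, and $z_0,y_2,\dots,y_m$ are local coordinates on $Y_0$. So $Y_0$ submerses onto the orbifold charts, with the $\bbc^*$-orbits as local fibres.

Put
$$W=\prod_{i=0}^m\Bigl(\frac{|x_i|}{|x|}\Bigr)^{2/a_i-2}=|x|^{2m-2\delta}\prod_{i=0}^m|x_i|^{2/a_i-2}.$$
Then $W\sigma^n$ is a smooth positive volume form in the orbifold charts. Its Ricci form is $m\sigma-(m-\delta)\sigma=\delta\sigma$, which therefore represents $2\pi c_1^{orb}(\calx)$. The function $f_i=(|x_i|/|x|)^{2/a_i}$ is smooth on $\calx$ and satisfies $dd^cf_i\geq-\sigma$. Along $D_i$, the form $dd^cf_i$ is a positive multiple of $dd^c|y_i|^2$. So $\omega_0=\delta(\sigma+\epsilon\, dd^c\sum f_i)$ is an orbifold K\"ahler form for small $\epsilon>0$.

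Any K\"ahler form $\omega_0+dd^c\phi$ can be written as $\delta(\sigma+dd^c\varphi)$ with $\max\varphi=0$, and then $|\phi-\max\phi-\delta\varphi|$ is bounded independently of $\phi$. The function $\varphi$ is continuous on $\bbp^n$. It satisfies $\sigma+dd^c\varphi\geq0$ off the $D_i$, and hence everywhere. By (\ref{range}) we can choose $\gamma>\frac n{n+1}$ and $\theta$ with $\gamma\delta<\theta<\min_i 1/a_i$. H\"older's inequality gives
\begin{equation}\label{holder}
\int e^{-\gamma\delta\varphi}\,W\,dV\leq\Bigl(\int e^{-(\gamma\delta/\theta)\varphi}\,dV\Bigr)^{\theta}\Bigl(\int W^{1/(1-\theta)}\,dV\Bigr)^{1-\theta}.
\end{equation}
The first factor is bounded by Lemma \ref{jensen}. The second is finite, because the $D_i$ cross normally and $(1-1/a_i)/(1-\theta)<1$. Since $\omega_0^n$ is comparable to $W\,dV$, Theorem \ref{tian} yields a \Ke form $\omega=\delta(\sigma+dd^c\varphi)$ on $\calx$. The Einstein equation says that $\omega^n$ is a constant multiple of $e^{-\delta\varphi}W\sigma^n$.

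On $Y_0$ define $u=(|x|^2e^{\varphi})^{\delta/m}$. This function is smooth and has the homogeneity required in (\ref{potential}). We have
$$dd^cu=u\bigl(\omega/m+\sqrt{-1}\,\partial\log u\wedge\bar\partial\log u\bigr).$$
This is positive, since $\omega$ is positive transversally to the orbits and $\partial\log u$ is nonzero along them. Write $\doteq$ for equality up to a positive constant, and $dV_H$ for Lebesgue measure on $H$. Off the coordinate hyperplanes,
\begin{align*}
(dd^cu)^m&\doteq u^m\,\omega^n\wedge\sqrt{-1}\,\partial\log|x|^2\wedge\bar\partial\log|x|^2\\
&\doteq|x|^{2\delta}\,W\,|x|^{-2m}\,dV_H=\prod_{i=0}^m|x_i|^{2/a_i-2}\,dV_H\doteq|\Omega|^2 .
\end{align*}
The last step holds because $\Omega$ is a constant multiple of $dx_1\wedge\dots\wedge dx_m/\prod_{i=0}^m z_i^{a_i-1}$. By continuity (\ref{potential}) holds on all of $Y_0$.
\end{proof}

\section{Deformations and Effective Parameters}

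Assume now also that at most one $a_i$ equals $2$. Let $q_1,\dots,q_\mu$ be the monomials of degree $d$ that are not divisible by any $z_i^{a_i-1}$. For $t\in\bbc^\mu$ put
$$F_t=F_0+\sum_jt_jq_j,\qquad Y_t=\{F_t=0\}\setminus\{0\}.$$
We let $t$ vary in a ball $B$ about $0$, which we shrink as needed. In particular each $F_t$ has an isolated singularity.

\begin{lem}\label{algebra}
For $B$ small enough and $t\in B$ the following hold.
\begin{enumerate}
\item[(a)] Every $\bbc^*$-invariant holomorphic vector field on $Y_t$ is a constant multiple of $E$.
\item[(b)] There are only finitely many $s\in B$ for which $Y_s$ is $\bbc^*$-equivariantly biholomorphic to $Y_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the space of polynomials of degree $d$, and let $Q\subset R$ be the span of the $q_j$. Let $\gg$ be the space of vector fields $\sum p_i\partial/\partial z_i$, where $p_i$ is a polynomial of degree $w_i$. We claim that
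\begin{equation}\label{split}
\gg\oplus Q\to R,\qquad (V,q)\mapsto VF_t+q,
\end{equation}
is an isomorphism. This is an open condition, so we may take $t=0$. A monomial field $p\,\partial/\partial z_i$ then goes to $a_i\,p\,z_i^{a_i-1}$. No monomial of degree $d$ is divisible by two of the $z_i^{a_i-1}$, because $(1-1/a_i)+(1-1/a_j)>1$ for $i\neq j$. So, up to nonzero factors, (\ref{split}) is a bijection between monomial bases.

The hypersurface $Y_t\cup\{0\}$ is normal, since its singularity is isolated and $m\geq 2$. Hence a homogeneous holomorphic function on $Y_t$ is the restriction of a polynomial of the same degree. A vector field as in (a) is thus the restriction of some $V\in\gg$. The polynomial $VF_t\in R$ vanishes on $Y_t$, so $VF_t=cF_t=(c/d)EF_t$ for some $c$. The injectivity of (\ref{split}) gives $V=(c/d)E$.

Likewise, the components of an equivariant biholomorphism $Y_s\to Y_t$ and of its inverse are polynomials of degrees $w_i$. No nonzero polynomial of degree $w_i<d$ vanishes on $Y_s$ or $Y_t$. So the map extends to an element $A$ of the algebraic group $\Gamma$ of equivariant automorphisms of $\bbc^{m+1}$. Then $F_t\circ A$ is a nonzero multiple of $F_s$. As $\Gamma$ contains the $\bbc^*$-action, $F_s$ lies in the orbit $\Gamma F_t$. The tangent space to this orbit at $F_s$ is $\gg F_s$, which meets $Q$ only in $0$. Thus $F_s$ is an isolated point of the variety $\Gamma F_t\cap(F_0+Q)$, and a variety has only finitely many isolated points.
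\end{proof}

\begin{thm}\label{family}
Suppose that $\bfa$ satisfies (\ref{range}) and that at most one $a_i$ equals $2$. Then $L(\bfa)$ carries a family of \Se metrics with $2\mu$ effective real parameters.
\end{thm}

\begin{proof}
{\it The equation.} By Ehresmann's theorem, applied with an $S^1$-invariant connection, the links of the $F_t$ are equivariantly diffeomorphic to $L$, smoothly in $t$. Extending along the $\bbr^+$-orbits, we identify each $Y_t$ with $Y_0$ as a smooth $\bbc^*$-manifold. The complex structure and the form $\Omega_t$ then depend smoothly on $t$.

Let $u=r^2$ be the potential of Proposition \ref{exist}. We regard $S^1$-invariant functions $\psi$ on $L$ as $\bbc^*$-invariant functions on $Y_0$, and put
$$\Phi(t,\psi)=\frac{\bigl(dd^c_t(u+u\psi)\bigr)^m}{|\Omega_t|^2}.$$
Near $(0,0)$ this is a smooth map $B\times C^{2,1/2}(L)^{S^1}\to C^{0,1/2}(L)^{S^1}$, and $\Phi(0,0)$ is a constant. Its derivative in $\psi$ at $(0,0)$ is a positive multiple of
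$$\psi\mapsto\Delta(r^2\psi)=(\Delta_L+4m)\psi ,$$
where $\Delta$ and $\Delta_L$ are the Laplacians of the cone and the link. The operator $\Delta_L+4m$ is elliptic, self-adjoint, and commutes with $S^1$. So it is invertible on invariant functions once it is injective on them.

{\it Injectivity.} This is Matsushima's argument \cite{Ma57}, carried out on the cone (cf.\ \cite[Theorem 2.14]{HS17}). Suppose that $v=r^2\psi$ is harmonic. We denote covariant derivatives in a unitary frame by subscripts, and sum over repeated indices. Differentiating $Zv=v$ gives $Z^qv_{pq}=0$. Hence the $(1,0)$-form $\beta_q=v_{pq}v_{\bar p}$ vanishes on $\partial_r$. Since the cone is Ricci-flat, $v_{pq\bar q}=v_{q\bar qp}=0$, and so the divergence of $\beta$ is $\sum|v_{pq}|^2$. Integration over $\{1\leq r\leq2\}$ produces no boundary terms, and therefore $v_{pq}=0$.

This says that the $(1,0)$-gradient of $v$ is holomorphic. It is also $\bbc^*$-invariant. By Lemma \ref{algebra}(a) it is a constant multiple of $Z$, and so of the $(1,0)$-gradient of $u$. Thus $\bar\partial v=c\,\bar\partial u$, and evaluating on $\bar Z$ gives $v=cu$. But $\Delta u=4m\neq0$, so $v=0$.

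The implicit function theorem now gives solutions $\psi_t$ of $\Phi(t,\psi_t)=\Phi(0,0)$ for small $t$, with $\psi_0=0$. By the Schauder estimates they are smooth and depend continuously on $t$ in $C^\infty$. For small $t$ the function $u(1+\psi_t)$ is positive and strictly plurisubharmonic, so it is an Einstein potential on $Y_t$. Let $g_t$ be the resulting \Se metric on $L$, and $\xi_t$ its Reeb field.

{\it Isometries.} A Killing field of $g_t$ that commutes with $\xi_t$ preserves $\eta_t$. On the cone it therefore preserves the metric and the K\"ahler form, so it is real holomorphic, and it is $\bbc^*$-invariant. Being tangent to the link, it is a multiple of $\xi_t$ by Lemma \ref{algebra}(a). So $\xi_t$ generates a maximal torus of the compact Lie group ${\rm Isom}(L,g_t)$.

Suppose that $g_s$ is isometric to $g_t$. Maximal tori are conjugate and Reeb fields have unit length, so some isometry takes $\xi_s$ to $\pm\xi_t$. The induced isometry of cones preserves $r\partial_r$, and preserves the K\"ahler form up to the same sign. If the sign is $+$, it is an equivariant biholomorphism $Y_s\to Y_t$. If the sign is $-$, composing it with complex conjugation gives an equivariant biholomorphism $Y_s\to Y_{\bar t}$. For fixed $t$, Lemma \ref{algebra}(b) leaves only finitely many possibilities for $s$.
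\end{proof}

\section{Rational Homology 5-Spheres}

Let $m=3$, and let $k>2$ be an integer not divisible by $6$. Then $k$ falls under at least one row of the following table.
$$
\begin{array}{|l|c|c|c|}\hline
\text{condition on }k&\bfa&\text{tuples counted by }b&\text{monomials }q_j\\ \hline\hline
3\nmid k,\ k\geq4&(k,3,3,3)&(\zeta,\zeta,\zeta),\ \ \zeta^2+\zeta+1=0&z_1z_2z_3\\ \hline
2\nmid k,\ k\geq3&(k,2,4,4)&(-1,\zeta,\zeta),\ \ \zeta^2+1=0&z_2^2z_3^2\\ \hline
\end{array}
$$
In both rows $k$ is prime to the other exponents, so $z_0^k$ is the only monomial of degree $d$ that involves $z_0$. This gives the last column. Thus $b=2$ and $\mu=1$.

In both rows $\delta=1/k$. Condition (\ref{range}) reads $1/k<\frac32\min\{1/k,1/3\}$ in the first row and $1/k<\frac32\min\{1/k,1/4\}$ in the second, and it holds since $k\geq3$. By Proposition \ref{homology}, $M^5_k=L(\bfa)$ is a rational homology sphere with $|H_2(M^5_k,\bbz)|=k^2$. It is simply connected and has $w_2=0$. Theorem \ref{family} supplies the two-parameter family of metrics, and Theorem \ref{thm2} follows. \qed

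Small values of $k$ needed no special treatment here. By comparison, the inequality of \cite[Theorem 34]{BGK05} covers the two rows only for $k\geq7$ and $k\geq11$, respectively.

\section{Examples in Dimension $2m-1$}

\begin{exmp}[Covers branched over a Fermat Calabi-Yau link]
Let $m\geq3$ and $\bfa=(k,m,\dots,m)$, where $k>m$ is prime to $m$. Then $\delta=1/k=\min_i1/a_i$, so (\ref{range}) holds.

By Proposition \ref{homology}, the simply connected manifold $M_k^{2m-1}=L(\bfa)$ is a rational homology sphere with $|H_{m-1}(M_k^{2m-1},\bbz)|=k^b$. The exponent $b$ does not depend on $k$. It is positive, because the tuple with every $\zeta_i=e^{2\pi\sqrt{-1}/m}$ is counted. Hence different values of $k$ give different homotopy types.

Again $z_0^k$ is the only monomial of degree $d$ that involves $z_0$. So the $q_j$ are the monomials of ordinary degree $m$ in $z_1,\dots,z_m$ other than the $m^2$ monomials $z_i^{m-1}z_l$. Therefore
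$$\mu=\binom{2m-1}m-m^2\geq\frac{4^{m-1}}m-m^2,$$
where we used that $\binom{2m-1}{m}$ is the largest of $2m$ binomial coefficients with sum $2^{2m-1}$. Also $\mu\geq1$, since $z_1\cdots z_m$ is one of the $q_j$. Theorem \ref{family} gives $2\mu$ effective real parameters on each $M_k^{2m-1}$, for instance $2$, $38$ and $202$ in dimensions $5$, $7$ and $9$. This completes the proof of Theorem \ref{thm1}. \qed
\end{exmp}

\begin{thebibliography}{BGN03}

\bibitem[Be13]{Be13} R. J. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. \textbf{248} (2013), 1254--1297.

\bibitem[BG06]{BG06} C. P. Boyer and K. Galicki, \emph{Einstein metrics on rational homology spheres}, J. Differential Geom. \textbf{74} (2006), 353--362; arXiv:math/0311355.

\bibitem[BG08]{BG08} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

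\bibitem[BGK05]{BGK05} C. P. Boyer, K. Galicki and J. Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. \textbf{162} (2005), 557--580.

\bibitem[BGN03]{BGN03} C. P. Boyer, K. Galicki and M. Nakamaye, \emph{Sasakian geometry, homotopy spheres and positive Ricci curvature}, Topology \textbf{42} (2003), 981--1002.

\bibitem[BN10]{BN10} C. P. Boyer and M. Nakamaye, \emph{On Sasaki-Einstein manifolds in dimension five}, Geom. Dedicata \textbf{144} (2010), 141--156.

\bibitem[CL26]{CL26} J. Cuadros Valle and J. Lope Vicente, \emph{Sasaki-Einstein rational homology spheres, rational varieties and the Berglund-H\"ubsch rule}, arXiv:2609.17907.

\bibitem[DK01]{DK01} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 525--556.

\bibitem[GK07]{GK07} A. Ghigi and J. Koll\'ar, \emph{K\"ahler-Einstein metrics on orbifolds and Einstein metrics on spheres}, Comment. Math. Helv. \textbf{82} (2007), 877--902.

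\bibitem[HS17]{HS17} H.-J. Hein and S. Sun, \emph{Calabi-Yau manifolds with isolated conical singularities}, Publ. Math. IH\'ES \textbf{126} (2017), 73--130.

\bibitem[H\"o90]{Ho90} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ko05]{Ko05} J. Koll\'ar, \emph{Einstein metrics on five-dimensional Seifert bundles}, J. Geom. Anal. \textbf{15} (2005), 445--476.

\bibitem[LeS94]{LeS94} C. LeBrun and S. R. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994), 298--336.

\bibitem[LS14]{LS14} C. Li and S. Sun, \emph{Conical K\"ahler-Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LST22]{LST22} Y. Liu, T. Sano and L. Tasin, \emph{Infinitely many families of Sasaki-Einstein metrics on spheres}, arXiv:2203.08468.

\bibitem[Ma57]{Ma57} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e kaehl\'erienne}, Nagoya Math. J. \textbf{11} (1957), 145--150.

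\bibitem[Mi68]{Mi68} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[PW21]{PW21} J. Park and J. Won, \emph{Simply connected Sasaki-Einstein rational homology 5-spheres}, Duke Math. J. \textbf{170} (2021), 1085--1112.

\bibitem[Sp11]{Sp11} J. Sparks, \emph{Sasaki-Einstein manifolds}, Surv. Differ. Geom. \textbf{16} (2011), 265--324.

\bibitem[Ti87]{Ti87} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[vC12]{vC12} C. van Coevering, \emph{Stability of Sasaki-extremal metrics under complex deformations}, arXiv:1204.1630.

\end{thebibliography}

\end{document}
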